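\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\setenumerate[0]{label=(\roman*)}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\title{Popular differences for four-term polynomial progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which four-term polynomial progressions satisfy a Khintchine-type recurrence theorem in ergodic systems, confirming a conjecture of Frantzikinakis. In particular, we answer a question of Donoso, Le, Moreira and Sun about $x,\; x+y,\; x+2y,\; x+y^2$. Both in ergodic systems and in $\FF_p$, there are sets of density $\alpha$ in which this progression has density at most $\alpha^{c\log(1/\alpha)}$ for every $y\neq 0$. We also prove a lower bound of the same quasipolynomial shape. The construction is based on the inhomogeneous algebraic relation that Kuca identified as an obstruction to equidistribution on the Leibman nilmanifold, and it yields a criterion for progressions of any length.
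\end{abstract}

\maketitle

\section{Introduction}

Let $P_0,\dots,P_{t-1}\in\ZZ[y]$ be pairwise distinct and vanish at $0$. We call
\begin{align}\label{progression}
\vec{P}(x,y)=(x+P_0(y),\;\dots,\; x+P_{t-1}(y))
\end{align}
a \emph{progression} of length $t$, and we call $y$ its \emph{difference}. By the theorem of Bergelson and Leibman \cite{BL96}, a set of density $\alpha$ in $\FF_p$ contains (\ref{progression}) with some nonzero difference once the prime $p$ is large. A random set contains about $\alpha^t p$ copies for each typical difference, and one may ask whether every set does nearly as well for at least one $y\neq 0$. Our first result shows that this can fail by more than any power of $\alpha$ for a progression with only four terms. For $A\subseteq\FF_p$, we write
\begin{align*}
I_A(y)=\frac1p\,|\{x\in\FF_p:\vec{P}(x,y)\in A^t\}|.
\end{align*}

\begin{theorem}[Differences of $x,\; x+y,\; x+2y,\; x+y^2$ in finite fields]\label{finite field theorem}
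Let $\vec{P}(x,y)=(x,\; x+y,\; x+2y,\; x+y^2)$. There exist $c,C>0$ such that the following holds for $0<\alpha<c$ and all primes $p>p_0(\alpha)$.
\begin{enumerate}
\item Some $A\subseteq\FF_p$ with $|A|\geqslant\alpha p$ satisfies $I_A(y)\leqslant\exp(-c\log^2(1/\alpha))$ for all $y\neq0$.
\item Every $A\subseteq\FF_p$ with $|A|\geqslant\alpha p$ satisfies $I_A(y)\geqslant\exp(-\log^C(1/\alpha))$ for some $y\neq0$.
\end{enumerate}
\end{theorem}

The question originates in ergodic theory. By a \emph{system} $(X,\mu,T)$ we mean an invertible measure-preserving transformation of a standard probability space. It is \emph{totally ergodic} if $T^q$ is ergodic for all $q\geqslant1$. For measurable $A\subseteq X$, we set
\begin{align*}
I_A(n)=\mu\big(T^{-P_0(n)}A\cap\dots\cap T^{-P_{t-1}(n)}A\big).
\end{align*}
A subset of $\NN$ is \emph{syndetic} if it has bounded gaps. Throughout the paper, $Q\in\ZZ[y]$ is a nonzero polynomial with $Q(0)=0$, and constants may depend on the progression. Our main results concern two families.

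\begin{theorem}[Differences of $x,\; x+lQ,\; x+mQ,\; x+kQ^2+rQ$]\label{parabolic theorem}
Let $k,l,m,r$ be integers with $0<l<m$ and $k\neq0$, and let
\begin{align}\label{parabolic}
\vec{P}(x,y)=(x,\; x+lQ(y),\; x+mQ(y),\; x+kQ(y)^2+rQ(y)).
\end{align}
There exist $c,C>0$ such that the following holds for $0<\alpha<c$.
\begin{enumerate}
\item Some totally ergodic system contains a set $A$ with $\mu(A)\geqslant\alpha$ such that $I_A(n)\leqslant\exp(-c\log^2(1/\alpha))$ whenever $Q(n)\neq0$.
\item In every ergodic system, every set $A$ with $\mu(A)\geqslant\alpha$ satisfies $I_A(n)\geqslant\exp(-\log^C(1/\alpha))$ for a syndetic set of $n$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Differences of $x,\; x+lQ,\; x+mQ,\; x+rQ$]\label{collinear theorem}
Let $0<l<m<r$ be integers with $r\neq l+m$, and let
\begin{align}\label{collinear}
\vec{P}(x,y)=(x,\; x+lQ(y),\; x+mQ(y),\; x+rQ(y)).
\end{align}
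There exists $c>0$ such that for every $0<\alpha\leqslant 1/2$, some totally ergodic system contains a set $A$ with $\mu(A)=\alpha$ and $I_A(n)\leqslant\alpha^{4+c}$ whenever $Q(n)\neq0$.
\end{theorem}

These are exactly the four-term progressions left open by Frantzikinakis \cite{Fra08}. Together with his work, the two theorems give a complete classification, which we state as Theorem \ref{classification}.

The idea behind Theorems \ref{finite field theorem} and \ref{parabolic theorem} comes from Kuca's work on true complexity \cite{Kuc21}, which reads off the distribution of a progression on a nilmanifold from the algebraic relations between its terms. Kuca observed that the identity
\begin{align}\label{relation}
x^2-2(x+y)^2+(x+2y)^2=2(x+y^2)-2x
\end{align}
links squares of the terms to their first powers. As a result, a linear and a quadratic phase with a common frequency trap the progression in a proper subtorus of its Leibman nilmanifold \cite[Section 11]{Kuc21}. There, this is an obstacle to a counting lemma. We show that it makes a Behrend-type construction possible on the subtorus. The property that we need can be formulated for any progression.

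\begin{definition}[Rigid progressions]\label{rigid}
For $s\geqslant1$, let $W_s\subseteq\RR[x,y]$ be the real span of the polynomials
\begin{align*}
E_{ij}=(x+P_i(y))^j,\qquad 0\leqslant i\leqslant t-1,\quad 1\leqslant j\leqslant s.
\end{align*}
A linear map $\pi$ from $W_s$ to a Euclidean space is \emph{balanced} if, for all $j,j'$, the inner product $\langle\pi(E_{ij}),\pi(E_{ij'})\rangle$ does not depend on $i$. We call $\vec{P}$ \emph{rigid} if, for some $s$, there is an integer combination $R(x,y)$ of the $E_{ij}$ that has positive degree in $x$ and is annihilated by every balanced map. Such an $R$ is a \emph{witness}.
\end{definition}

\begin{theorem}[Differences of rigid progressions]\label{rigid theorem}
Let $\vec{P}$ be a rigid progression with witness $R$. There exists $c>0$ such that the following holds for $0<\alpha<c$.
\begin{enumerate}
\item Some totally ergodic system contains a set $A$ with $\mu(A)\geqslant\alpha$ such that $I_A(n)\leqslant\exp(-c\log^2(1/\alpha))$ whenever $R(x,n)\in\ZZ[x]$ is nonconstant.
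\item For $p>p_0(\alpha)$, some $A\subseteq\FF_p$ with $|A|\geqslant\alpha p$ satisfies $I_A(y)\leqslant\exp(-c\log^2(1/\alpha))$ whenever $R(x,y)\in\FF_p[x]$ is nonconstant.
\end{enumerate}
\end{theorem}

Two natural questions remain open. First, we do not know whether the progressions in Theorem \ref{collinear theorem} admit a lower bound of the form $\alpha^C$. This is tied in \cite{DLMS21} to counting solutions of a linear equation in four variables. Second, we do not classify progressions with five or more terms, although Theorem \ref{rigid theorem} applies to many of them.

\subsection{Popular differences: definition, conjecture and earlier results}

\begin{definition}[Popular differences]
A progression of length $t$ has \emph{popular differences} if the set $\{n\in\NN: I_A(n)\geqslant\mu(A)^t-\epsilon\}$ is syndetic for every ergodic system, every measurable $A$ and every $\epsilon>0$.
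\end{definition}

Khintchine's recurrence theorem gives this property for $x,\; x+y$. Bergelson, Host and Kra \cite{BHK05} proved it for arithmetic progressions of length 3 and 4, and Ruzsa disproved it for length 5 in an appendix to their paper. They also showed that without ergodicity, no polynomial lower bound holds even for length 3. Finitary versions of the positive results are due to Green \cite{Gre05} and to Green and Tao \cite{GT10}.

Frantzikinakis and Kra \cite{FK06} obtained popular differences for linearly independent polynomials, and Kuca \cite{Kuc23} did so for progressions whose terms satisfy only linear relations. Simultaneous versions in $\FF_p$ appear in \cite{CDH26, SZ26}. Frantzikinakis \cite{Fra08} settled all progressions of length 3 and most of length 4. To state his result, we call two progressions \emph{equivalent} if one arises from the other by reordering the terms and subtracting the same polynomial in $y$ from all of them. These operations do not change $I_A(n)$.

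\begin{theorem}[Theorem C of \cite{Fra08}]\label{positive theorem}
A progression of length 4 has popular differences unless it is equivalent to (\ref{parabolic}), or to (\ref{collinear}) with $r\neq l+m$.
\end{theorem}

In \cite{Fra08}, the family (\ref{collinear}) is called $(e_1)$, while the families $(e_2)$ and $(e_3)$ are both equivalent to (\ref{parabolic}). Frantzikinakis expected all the exceptions to be genuine. He supported this with counterexamples that are conditional on the existence of large sets without solutions to certain linear equations.

\begin{conjecture}[Frantzikinakis]\label{conjecture}
None of the progressions excluded in Theorem \ref{positive theorem} has popular differences.
\end{conjecture}

The case of $x,\; x+y,\; x+2y,\; x+y^2$ was raised again by Donoso, Le, Moreira and Sun \cite{DLMS21}. Since $Q$ has finitely many roots, Theorems \ref{parabolic theorem}(i) and \ref{collinear theorem} prove Conjecture \ref{conjecture}, and we obtain the following.

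\begin{theorem}[Classification of four-term progressions]\label{classification}
A progression of length 4 has popular differences if and only if it is equivalent neither to (\ref{parabolic}) nor to (\ref{collinear}) with $r\neq l+m$.
\end{theorem}

Our constructions have several precursors. Theorem \ref{rigid theorem} extends Ruzsa's adaptation in \cite{BHK05} of Behrend's construction \cite{Beh46}, which was carried over to all five-point linear patterns in \cite{FSSSZ20}. Sets of pairs $(u,v)$ on which both $|u|^2$ and $\langle u,v\rangle$ are constant were used by Beker \cite{Bek24} to avoid skew corners. To our knowledge, no progression (\ref{progression}) of length 4 was previously known to violate every polynomial lower bound in an ergodic system.

Theorem \ref{collinear theorem} is the ergodic counterpart of a theorem of Sah, Sawhney and Zhao \cite{SSZ21} on linear patterns in $\{1,\dots,N\}$, and the credit for this phenomenon belongs to them. Like them, and like Gowers \cite{Gow20}, we perturb a constant function by quadratic phases. We give a full proof because the correspondence principle does not produce ergodic systems. Our argument handles all triples $(l,m,r)$ at once.

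\subsection*{Outline of the paper}
Section \ref{section Weyl} introduces the systems used in the constructions. In Section \ref{section rigidity}, we show that (\ref{parabolic}) is rigid, and in Section \ref{section construction} we prove Theorem \ref{rigid theorem}. This gives part (i) of Theorems \ref{finite field theorem} and \ref{parabolic theorem}. Section \ref{section collinear} proves Theorem \ref{collinear theorem} and so completes the classification. The two lower bounds are proved in Sections \ref{section lower finite} and \ref{section lower ergodic}.

\section{Weyl systems and algebraic relations}\label{section Weyl}

We write $\TT=\RR/\ZZ$, $e(z)=e^{2\pi iz}$ and $e_p(z)=e(z/p)$, and we let $\|z\|$ be the distance from $z$ to the nearest integer. Tori carry their Haar probability measures. For a function $f$ on a system, $Tf$ means $f\circ T$.

\begin{definition}[Weyl systems]
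Let $s,d\geqslant1$, and fix $\theta\in\TT^d$ such that $1,\theta_1,\dots,\theta_d$ are linearly independent over $\QQ$. Let $\ZZ[x]_{\leqslant s}$ be the additive group of integer polynomials of degree at most $s$. The \emph{Weyl system} $X_{s,d}$ consists of the homomorphisms $\omega:\ZZ[x]_{\leqslant s}\to\TT^d$ with $\omega(1)=\theta$, with the transformation
\begin{align*}
(T\omega)(q)=\omega(q(x+1)).
\end{align*}
We identify $X_{s,d}$ with $(\TT^d)^s$ through $\omega\mapsto(\omega(x),\dots,\omega(x^s))$.
\end{definition}

In these coordinates $T$ is a unipotent affine map, so it preserves the Haar measure. For example,
\begin{align}\label{skew product}
(T^n\omega)(x)=\omega(x)+n\theta,\qquad (T^n\omega)(x^2)=\omega(x^2)+2n\omega(x)+n^2\theta.
\end{align}
A nontrivial character evaluated at $T^n\omega$ is a nonconstant polynomial phase in $n$ whose leading coefficient is a nonzero integer combination of $\theta_1,\dots,\theta_d$. By Weyl's theorem, every orbit of every $T^q$ is equidistributed. Hence $X_{s,d}$ is totally ergodic.

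Now fix a progression $\vec{P}$, and let $\mathcal{N}$ be the lattice of integer arrays $(c_{ij})$ with $\sum_{i,j}c_{ij}E_{ij}=0$. The $E_{ij}$ have integer coefficients, so $\mathcal{N}$ spans the space of all real linear relations between them.

\begin{definition}[Relation torus]
We let $Y_{s,d}\subseteq((\TT^d)^s)^t$ be the set of arrays $(u_{ij})$ with entries in $\TT^d$ such that $\sum_{i,j}c_{ij}u_{ij}=0$ for every $(c_{ij})\in\mathcal{N}$.
\end{definition}

A polynomial identity survives specialisation of the variables and reduction modulo $p$. Therefore $Y_{s,d}$ contains the arrays
\begin{align}
u_{ij}&=(T^{P_i(n)}\omega)(x^j)=\omega\big((x+P_i(n))^j\big) &&(\omega\in X_{s,d},\ n\in\ZZ),\label{ergodic array}\\
u_{ij}&=\vartheta\,(x+P_i(y))^j/p &&(\vartheta\in\ZZ^d,\ x,y\in\FF_p).\label{finite array}
\end{align}

For instance, take $x,\; x+y,\; x+2y,\; x+y^2$ and $s=2$, and write $(u_i,v_i)$ for $(u_{i1},u_{i2})$. The Leibman nilmanifold of \cite{Kuc21} is then the torus defined by $u_0-2u_1+u_2=0$. By (\ref{relation}), points of $Y_{2,d}$ satisfy the further equation
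\begin{align*}
v_0-2v_1+v_2=2(u_3-u_0).
\end{align*}

\section{Rigidity of $x,\; x+y,\; x+2y,\; x+y^2$ and related progressions}\label{section rigidity}

The next lemma covers (\ref{parabolic}), for which we take $b_3=1$ and $b_0=b_1=b_2=0$. The inhomogeneous relation enters through the vector $\pi(Q^2)$, which occurs both in the images of the terms and in the images of their squares.

\begin{lemma}\label{parabolic is rigid}
Suppose that $P_0=0$, $P_1=lQ$ and $P_2=mQ$ with $0<l<m$, and that
\begin{align*}
\sum_{i=0}^{t-1}b_iP_i=kQ^2+rQ
\end{align*}
for some real numbers $b_i\geqslant0$, $k\neq0$ and $r$. Then $\vec{P}$ is rigid, with witness
\begin{align*}
R=(x+lQ)^2-x^2=2lQx+l^2Q^2.
\end{align*}
\end{lemma}

\begin{proof}
Let $\pi$ be a balanced map on $W_2$. This space contains $x$, $x^2$ and all the $P_i$, and hence also $Q$, $Q^2$ and $xQ$. We set
\begin{align*}
u=\pi(x),\quad v=\pi(x^2),\quad a=\pi(Q),\quad q=\pi(Q^2),\quad w=\pi(2xQ),\quad p_i=\pi(P_i).
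\end{align*}
For every real $z$ we have $\pi(x+zQ)=u+za$ and $\pi((x+zQ)^2)=v+zw+z^2q$. We use three times that a polynomial of degree at most 2 in $z$ is constant if its values at $0,l,m$ agree.

Applied to $|u+za|^2$, this gives $a=0$. Applied next to $\langle u,v+zw+z^2q\rangle$, it gives $\langle u,q\rangle=0$.

Since $|u+p_i|^2=|u|^2$, we have $|p_i|^2=-2\langle u,p_i\rangle$ for all $i$. Moreover $\sum_ib_ip_i=kq+ra=kq$, and so
\begin{align*}
\sum_ib_i|p_i|^2=-2k\langle u,q\rangle=0.
\end{align*}
Thus $b_ip_i=0$ for all $i$, which forces $q=0$.

Finally, the polynomial $|v+zw|^2$ has equal values at $0,l,m$, so $w=0$. Hence $\pi(R)=lw+l^2q=0$.
\end{proof}

The lemma also applies to $x,\; x+y,\; x+2y,\; x+y^3,\; x+y^2-y^3$. Any four of these five terms form a progression with popular differences, by Theorem \ref{positive theorem}. Rigidity is therefore not always inherited from four of the terms.

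Ruzsa's example fits into the same framework. Suppose that five of the $P_i$ are integer multiples of $Q$. Then $x^2,xQ,Q^2\in W_2$, and in the notation above the quartic $|v+zw+z^2q|^2$ takes the same value five times. It is therefore constant, so $q=w=0$ and the progression is rigid.

\section{Sets with no popular difference for rigid progressions}\label{section construction}

Throughout this section, $\vec{P}$ is rigid, and $R=\sum_{i,j}r_{ij}E_{ij}\in W_s$ is a witness with $r_{ij}\in\ZZ$. We first show that rigidity is stable, with constants that do not depend on the dimension.

\begin{lemma}[Stability]\label{stability}
There exist $c_0,C_0>0$ such that the following holds for all $d\geqslant1$ and $\delta>0$. If a linear map $\pi:W_s\to\RR^d$ satisfies
\begin{align*}
|\pi(E_{ij})|\leqslant1\quad\text{and}\quad |\langle\pi(E_{ij}),\pi(E_{ij'})\rangle-\langle\pi(E_{i'j}),\pi(E_{i'j'})\rangle|\leqslant\delta
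\end{align*}
for all $i,i',j,j'$, then $|\pi(R)|\leqslant C_0\delta^{c_0}$.
\end{lemma}

\begin{proof}
We use the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR98}: if $F$ and $\Delta$ are continuous semialgebraic functions on a compact semialgebraic set, and $F$ vanishes wherever $\Delta$ does, then $|F|^M\leqslant C|\Delta|$ for some $M,C>0$.

Consider the positive semidefinite symmetric bilinear forms $G$ on $W_s$ with $G(E_{ij},E_{ij})\leqslant1$ for all $i,j$. They form a semialgebraic set, which is compact because the $E_{ij}$ span $W_s$. Put
\begin{align*}
F(G)=G(R,R),\qquad \Delta(G)=\max_{i,i',j,j'}|G(E_{ij},E_{ij'})-G(E_{i'j},E_{i'j'})|.
\end{align*}
Every such $G$ is the pullback of a Euclidean inner product under a linear map, and this map is balanced if $\Delta(G)=0$. Thus $F$ vanishes wherever $\Delta$ does. The lemma follows by applying the resulting inequality to $G=\langle\pi(\cdot),\pi(\cdot)\rangle$.
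\end{proof}

\begin{proposition}[A Behrend set for the relation torus]\label{Behrend}
There exist $c_1,C_1>0$ such that for all large $d$, there are a Jordan measurable set $B\subseteq(\TT^d)^s$ of measure at least $e^{-C_1d}$ and a closed set $U\subseteq\TT^d$ of measure at most $e^{-c_1d^2}$ satisfying
\begin{align*}
(u_{ij})\in Y_{s,d}\cap B^t\quad\Longrightarrow\quad\sum_{i,j}r_{ij}u_{ij}\in U.
\end{align*}
\end{proposition}

\begin{proof}
Fix a basis of $\mathcal{N}$, let $L\geqslant1$ bound the $\ell^1$ norms of its elements, and put $\lambda=1/(2L)$. For $(u_1,\dots,u_s)\in([0,\lambda)^d)^s$, the $s^2$ numbers $\langle u_j,u_{j'}\rangle/d$ lie in $[0,1)$. We divide $[0,1)$ into $2^d$ equal intervals. By the pigeonhole principle, there is a semialgebraic set $\tilde B\subseteq([0,\lambda)^d)^s$ of measure at least $\lambda^{sd}2^{-s^2d}$ on which each of these numbers stays in a single interval. Let $B$ be the image of $\tilde B$ in $(\TT^d)^s$.

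Suppose that $(u_{ij})\in Y_{s,d}\cap B^t$, and let $\tilde u_{ij}\in[0,\lambda)^d$ be the lift of $u_{ij}$. If $(c_{ij})$ belongs to our basis of $\mathcal{N}$, then the coordinates of $\sum c_{ij}\tilde u_{ij}$ are integers of absolute value at most $1/2$, so they vanish. The $\tilde u_{ij}$ thus satisfy all real linear relations between the $E_{ij}$, and
\begin{align*}
\pi(E_{ij})=\tilde u_{ij}/\sqrt d
\end{align*}
defines a linear map $\pi:W_s\to\RR^d$. Lemma \ref{stability} applies with $\delta=2^{-d}$ and gives
\begin{align*}
\Big|\sum_{i,j}r_{ij}\tilde u_{ij}\Big|\leqslant C_02^{-c_0d}\sqrt d.
\end{align*}
Let $U$ be the image in $\TT^d$ of the closed ball of this radius about $0$. A ball of radius $\rho\sqrt d$ in $\RR^d$ has volume at most $(5\rho)^d$. The measure of $U$ is therefore at most $(5C_02^{-c_0d})^d$, which is at most $e^{-c_1d^2}$ for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid theorem}]
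We apply Proposition \ref{Behrend} with $d=\lfloor C_1^{-1}\log(1/(2\alpha))\rfloor$. If $c$ is small enough, then $B$ has measure at least $2\alpha$, and $U$ has measure at most $\frac12\exp(-c\log^2(1/\alpha))$.

For (i), we take $A=B$ in the Weyl system $X_{s,d}$. If $T^{P_i(n)}\omega\in A$ for all $i$, then the array (\ref{ergodic array}) lies in $Y_{s,d}\cap B^t$, and so $\omega(R(x,n))\in U$. When $R(x,n)$ is nonconstant, the map $\omega\mapsto\omega(R(x,n))$ is a constant plus a nonzero integer combination of $\omega(x),\dots,\omega(x^s)$. It therefore sends Haar measure to Haar measure, and $I_A(n)$ is at most the measure of $U$.

For (ii), let $H=\lfloor p^{1/d}\rfloor$ and $\vartheta=(1,H,\dots,H^{d-1})$, and define
\begin{align*}
A=\{x\in\FF_p:(\vartheta x/p,\dots,\vartheta x^s/p)\in B\}.
\end{align*}
For each fixed nonzero $\xi\in\ZZ^d$, we have $0<|\xi\cdot\vartheta|<p$ when $p$ is large. Weil's bound gives $|\EE_{x\in\FF_p}e_p(q(x))|\leqslant sp^{-1/2}$ for nonconstant $q\in\FF_p[x]$ of degree at most $s<p$. Weyl's criterion now has two consequences as $p\to\infty$.

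First, the points $(\vartheta x/p,\dots,\vartheta x^s/p)$ equidistribute in $(\TT^d)^s$, so $|A|\geqslant\alpha p$ for large $p$. Second, the points $\vartheta R(x,y)/p$, $x\in\FF_p$, equidistribute in $\TT^d$, uniformly over those $y$ for which $R(x,y)$ is nonconstant in $x$.

If $\vec{P}(x,y)\in A^t$, then the array (\ref{finite array}) lies in $Y_{s,d}\cap B^t$, so $\vartheta R(x,y)/p\in U$. For the values of $y$ in question, $I_A(y)$ is thus at most the measure of $U$ plus $o(1)$.
\end{proof}

The witness in Lemma \ref{parabolic is rigid} is nonconstant in $x$ whenever $2lQ(y)\neq0$. Theorems \ref{finite field theorem}(i) and \ref{parabolic theorem}(i) follow.

\section{Failure of popularity for $x,\; x+lQ(y),\; x+mQ(y),\; x+rQ(y)$}\label{section collinear}

In this section, we prove Theorem \ref{collinear theorem}. We write $(k_0,k_1,k_2,k_3)=(0,l,m,r)$. The assumption $r\neq l+m$ says that these numbers cannot be split into two pairs with equal sums. Let
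\begin{align*}
V=\Big\{n\in\QQ^4:\sum_in_i=\sum_ik_in_i=0\Big\},\qquad\rho(n)=\sum_ik_i^2n_i.
\end{align*}
Thus $V$ is the two-dimensional space of linear relations between the terms, and $V\cap\ker\rho$ is the space of relations between their squares.

\begin{lemma}\label{relations}
Let $n\in V$ be nonzero.
\begin{enumerate}
\item At least three entries of $n$ are nonzero. If $\rho(n)=0$, then all four are.
\item If the entries of $n$ split into two pairs with sum zero, then $\rho(n)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because Vandermonde matrices are invertible. For (ii), suppose that $n_i=-n_j$ and $n_{i'}=-n_{j'}$. Then $n_i\neq0$ by (i), and $n_i(k_i-k_j)=-n_{i'}(k_{i'}-k_{j'})$. Hence
\begin{align*}
\rho(n)=n_i(k_i-k_j)(k_i+k_j-k_{i'}-k_{j'})\neq0,
\end{align*}
as claimed.
\end{proof}

We work on $(\TT^3)^N$, where $N$ will be chosen later. In each copy of $\TT^3$, the first coordinate will carry a quadratic phase and the other two will carry linear phases. Superscripts denote these coordinates. For $\mathbf z,\mathbf b\in(\TT^3)^N$ and $\mathbf w\in\TT^N$, let $\mathbf z_{[i]}\in(\TT^3)^N$ have $j$-th block
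\begin{align*}
z_j+\big(k_iw_j+k_i^2b_j^{(1)},\; k_ib_j^{(2)},\; k_ib_j^{(3)}\big).
\end{align*}
For $f:(\TT^3)^N\to\RR$, we define
\begin{align*}
\Lambda_f(\mathbf b)=\iint\prod_{i=0}^3f(\mathbf z_{[i]})\,d\mathbf z\,d\mathbf w.
\end{align*}
We want $f$ of mean 1 with $\Lambda_f<1$ everywhere. It will be built from the kernels
\begin{align*}
D_\xi(\mathbf z)=\sum_{j\neq j'}e(\xi\cdot(z_j-z_{j'}))=\Big|\sum_{j=1}^Ne(\xi\cdot z_j)\Big|^2-N,\qquad\xi\in\ZZ^3.
\end{align*}
They are useful because $D_\xi\geqslant-N$ for all $\xi$, whereas $D_0=N(N-1)$.

A quadruple $\vec\xi=(\xi_0,\dots,\xi_3)$ of vectors in $\QQ^3$ is \emph{resonant} if $\sum_i\xi_i=0$ and $\sum_ik_i\xi_i^{(1)}=0$. Its \emph{output} is
\begin{align*}
\tau(\vec\xi)=\Big(\sum_ik_i^2\xi_i^{(1)},\;\sum_ik_i\xi_i^{(2)},\;\sum_ik_i\xi_i^{(3)}\Big).
\end{align*}

\begin{lemma}\label{expansion}
Let $S=-S$ be a finite set of vectors in $\ZZ^3$ with nonzero first coordinates. Let $\beta:S\to\RR$ be even, and put $\beta(0)=1$. Then $f=1+\frac12\sum_{\xi\in S}\beta(\xi)D_\xi$ has mean 1 and satisfies
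\begin{align*}
\Lambda_f=1+\frac12\sum_{\vec\xi}\beta(\xi_0)\beta(\xi_1)\beta(\xi_2)\beta(\xi_3)\,D_{\tau(\vec\xi)},
\end{align*}
where the sum is over the nonzero resonant quadruples in $(S\cup\{0\})^4$.
\end{lemma}

\begin{proof}
We have $f=1+\sum_{\xi\in S}\sum_{j<j'}\beta(\xi)e(\xi\cdot(z_j-z_{j'}))$, so $f$ has mean 1. A term in the expansion of $\prod_if(\mathbf z_{[i]})$ assigns to each $i$ either the constant 1, in which case we put $\xi_i=0$, or a frequency $\xi_i\in S$ and a pair of blocks.

Consider a term with nonzero integral in which some block $j$ is used. The coefficients of $z_j^{(1)}$ in the four factors form a nonzero vector. Integration over $z_j^{(1)}$ and $w_j$ shows that this vector lies in $V$. By Lemma \ref{relations}(i), the block $j$ is used by at least three factors. There are at most eight uses of blocks in total, so all nonconstant factors use the same pair $j<j'$.

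Such a term has nonzero integral only if $\vec\xi$ is resonant, and then the integral is
\begin{align*}
\beta(\xi_0)\beta(\xi_1)\beta(\xi_2)\beta(\xi_3)\,e\big(\tau(\vec\xi)\cdot(b_j-b_{j'})\big).
\end{align*}
We conclude by summing over $j<j'$ and combining the contributions of $\vec\xi$ and $-\vec\xi$.
\end{proof}

\begin{proposition}\label{perturbation}
There exist $N\geqslant2$, $\delta\in(0,1)$ and a trigonometric polynomial $f:(\TT^3)^N\to[0,2]$ of mean 1 such that $\Lambda_f(\mathbf b)\leqslant1-\delta$ for all $\mathbf b$.
\end{proposition}

\begin{proof}
We use two sets of frequencies. The first produces a negative constant term from the quadratic relation, and the second cancels the positive terms that the first one creates. We may choose the frequencies in $\QQ^3$, since multiplying all of them by a common denominator preserves resonance and rescales all outputs by the same factor. Let $\epsilon>0$ be small.

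\emph{The main frequencies.} Choose a basis $a,a'$ of $V$ with $\rho(a)=0$. For $0\leqslant\nu\leqslant3$, let $\phi_\nu=(a_\nu,a'_\nu,0)$. These vectors have nonzero first coordinates by Lemma \ref{relations}(i). We have $\sum_\nu\sigma_\nu\phi_\nu=0$ if and only if $\sigma$ is orthogonal to $V$, that is, if and only if $\sigma_\nu$ is an affine function of $k_\nu$. In particular, the eight elements of $S_1=\{\pm\phi_0,\dots,\pm\phi_3\}$ are distinct. We set
\begin{align*}
\beta(\pm\phi_0)=-\epsilon^3,\qquad\beta(\pm\phi_1)=\beta(\pm\phi_2)=\beta(\pm\phi_3)=\epsilon^3.
\end{align*}

Let $\vec\xi\in(S_1\cup\{0\})^4$ be nonzero and resonant. Let $\sigma_\nu$ be the number of its entries equal to $\phi_\nu$ minus the number equal to $-\phi_\nu$. Then $\sum_\nu|\sigma_\nu|\leqslant4$, and $\sigma_\nu$ is an affine function of $k_\nu$. If this function were nonconstant, the $\sigma_\nu$ would be distinct, and would form one of the sets $\pm\{-1,0,1,2\}$. The $k_\nu$ would then be in arithmetic progression, contrary to $r\neq l+m$. So $\sigma$ is constant, and there are two cases.
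\begin{enumerate}[label=(\alph*)]
\item If $\sigma\equiv\pm1$, then $\vec\xi$ is a permutation of $\pm(\phi_0,\dots,\phi_3)$ and has coefficient $-\epsilon^{12}$. The two quadruples $\pm(\phi_0,\dots,\phi_3)$ are themselves resonant and have output $0$.
\item If $\sigma\equiv0$, then the nonzero entries of $\vec\xi$ cancel in pairs. By Lemma \ref{relations}(i), there are two pairs, so the coefficient is $+\epsilon^{12}$. By Lemma \ref{relations}(ii), the output $\tau$ satisfies $\tau^{(1)}\neq0$. Also $\tau^{(3)}=0$.
\end{enumerate}
There are at most $8^4$ quadruples of type (b). Let $\Omega$ be the set of their outputs.

\emph{The correcting frequencies.} Let $\tau\in\Omega$. The space $V$ contains a nonzero vector with last entry $0$, and $\rho$ does not vanish on it by Lemma \ref{relations}(i). Rescaling, we find $n=(n_0,n_1,n_2,0)\in V$ with $\rho(n)=\tau^{(1)}$ and $n_0n_1n_2\neq0$. With $g=\tau^{(2)}/(k_1-k_0)$, put
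\begin{align*}
\psi_{\tau,0}=(n_0,-g,n_0),\qquad\psi_{\tau,1}=(n_1,g,n_1),\qquad\psi_{\tau,2}=(n_2,0,n_2).
\end{align*}
Then $(\psi_{\tau,0},\psi_{\tau,1},\psi_{\tau,2},0)$ is resonant with output $\tau$. Let $S_2$ consist of all the vectors $\pm\psi_{\tau,i}$. It is disjoint from $S_1$, and we set $\beta=-16\epsilon^4$ on $S_2$.

A nonzero resonant quadruple in $(S_2\cup\{0\})^4$ has three or four nonzero entries. Its coefficient is $-8^4\epsilon^{12}$ in the first case and $O(\epsilon^{16})$ in the second.

Suppose that a resonant quadruple has entries in both $S_1$ and $S_2$. The third coordinate vanishes on $S_1$ and equals the first coordinate on $S_2$. Hence the first coordinates of the entries from $S_2$ sum to zero, and so do those of the entries from $S_1$. There must then be two entries from each set, and the coefficient is $O(\epsilon^{14})$.

\emph{Conclusion.} Lemma \ref{expansion} with $S=S_1\cup S_2$ gives
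\begin{align*}
\Lambda_f=1+\frac{\epsilon^{12}}2\sum_\tau\gamma(\tau)D_\tau+O_N(\epsilon^{14}),
\end{align*}
where $\gamma$ is a finitely supported integer-valued function independent of $N$ and $\epsilon$. The only positive contributions to $\gamma$ come from type (b). At each $\tau\in\Omega$ they total at most $8^4$, and they are offset by a contribution of $-8^4$. So $\gamma\leqslant0$ everywhere. Since $0\notin\Omega$, case (a) gives $\gamma(0)\leqslant-2$.

Let $K=\sum_\tau|\gamma(\tau)|$ and $N=K+1$. Then
\begin{align*}
\sum_\tau\gamma(\tau)D_\tau\leqslant-2N(N-1)+KN=-KN\leqslant-2.
\end{align*}
Thus $\Lambda_f\leqslant1-\epsilon^{12}+O(\epsilon^{14})$, while $f=1+O(\epsilon^3)$. It remains to take $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collinear theorem}]
Take $N,\delta,f$ from Proposition \ref{perturbation}. Label the components of a point $\omega\in X_{2,3N}$ as $\omega_{j,1},\omega_{j,2},\omega_{j,3}$ for $1\leqslant j\leqslant N$, and do the same for $\theta$. We view $f$ as a function on $X_{2,3N}$ by setting
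\begin{align*}
z_j=(\omega_{j,1}(x^2),\;\omega_{j,2}(x),\;\omega_{j,3}(x)).
\end{align*}
Let $h\neq0$ be an integer. By (\ref{skew product}), the point $T^{k_ih}\omega$ corresponds to $\mathbf z_{[i]}$, where
\begin{align*}
w_j=2h\,\omega_{j,1}(x),\qquad b_j=(h^2\theta_{j,1},\;h\theta_{j,2},\;h\theta_{j,3}).
\end{align*}
The pair $(\mathbf z,\mathbf w)$ is Haar distributed, so $\int\prod_iT^{k_ih}f=\Lambda_f(\mathbf b)\leqslant1-\delta$.

Let $J=\lfloor\log_2(1/\alpha)\rfloor$, so that $J\geqslant\frac12\log_2(1/\alpha)$. The system $X_{2,3NJ}$ is a product of $J$ systems of the above kind. On it, the function $F=\alpha f^{\otimes J}$ takes values in $[0,1]$, has mean $\alpha$, and satisfies
\begin{align*}
\int\prod_{i=0}^3T^{k_ih}F\leqslant\alpha^4(1-\delta)^J\leqslant\alpha^{4+c}.
\end{align*}
To pass to a set, take the product with the Bernoulli shift on $[0,1]^\ZZ$, which is again totally ergodic, and let $A=\{(\omega,\zeta):\zeta_0\leqslant F(\omega)\}$. Then $\mu(A)=\alpha$. If $h=Q(n)\neq0$, the four variables $\zeta_{k_ih}$ are independent, so $I_A(n)$ equals the last integral.
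\end{proof}

\section{A lower bound for $x,\; x+y,\; x+2y,\; x+y^2$ in finite fields}\label{section lower finite}

Both lower bounds come from restricting to differences for which the last term behaves like the first. What remains is a three-term pattern, which we handle with the averaging argument of Varnavides \cite{Var59}.

\begin{lemma}\label{Varnavides}
Let $0<l<m$ be integers. There exists $C>0$ such that for every small $\alpha>0$, there is an integer $N\leqslant\exp(\log^C(1/\alpha))$ with the following property. For every system, every set $E$ with $\mu(E)\geqslant\alpha/2$ and every $h\in\ZZ$,
\begin{align*}
\sum_{0<|j|<N}\mu(E\cap T^{-ljh}E\cap T^{-mjh}E)\geqslant\frac{\alpha}{4N}.
\end{align*}
\end{lemma}

\begin{proof}
We choose $N$ so that every $S\subseteq\{1,\dots,N\}$ with $|S|\geqslant\alpha N/4$ contains $s_0,s_1,s_2$ with $s_0\neq s_1$ and
\begin{align}\label{three terms}
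m(s_1-s_0)=l(s_2-s_0).
\end{align}
For $m=2l$, the required bound on $N$ is the theorem of Kelley and Meka \cite{KM23}. In general, we use the following result of Jaber, Liu, Lovett, Ostuni and Sawhney \cite{JLLOS25}. For an absolute $c>0$ and every large finite abelian group $G$, each subset of $G^2$ of density at least $\exp(-\log^c|G|)$ contains $(a,b),(a+j,b),(a,b+j)$ with $j\neq0$. Take a prime $M\in(2mN,4mN]$, and apply this to $\{(a,b)\in\FF_M^2:la+mb\in S\}$, a set of density at least $\alpha/(16m)$. We obtain (\ref{three terms}) modulo $M$, and hence in $\ZZ$, with $s_0\neq s_1$.

The set $\{1\leqslant s\leqslant N:T^{slh}\omega\in E\}$ has at least $\alpha N/4$ elements for all $\omega$ in a set of measure at least $\alpha/4$. For such $\omega$, take a solution of (\ref{three terms}) in this set and put $j=s_1-s_0$. Then $T^{s_0lh}\omega\in E\cap T^{-ljh}E\cap T^{-mjh}E$. A union bound over $s_0$ and $j$ finishes the proof.
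\end{proof}

In $\FF_p$, the last term is controlled by its true complexity. We recall that $\|f\|_{U^2}^4=\sum_\xi|\hat f(\xi)|^4$.

\begin{theorem}[Theorem 1.6 of \cite{Kuc21}]\label{true complexity}
For each $\epsilon>0$ there is $\delta>0$ such that, if $p$ is large and $f_0,\dots,f_3:\FF_p\to\mathbb{C}$ are bounded by 1 with $\|f_3\|_{U^2}\leqslant\delta$, then
\begin{align*}
|\EE_{x,y\in\FF_p}f_0(x)f_1(x+y)f_2(x+2y)f_3(x+y^2)|\leqslant\epsilon.
\end{align*}
\end{theorem}

We also need the periodic arithmetic regularity lemma in degree 1 (see \cite{Gre05, GT10, CS14}).

\begin{lemma}\label{regularity}
Let $\epsilon>0$, and let $\F$ be a growth function. For every $A\subseteq\FF_p$, there are $1\leqslant M\leqslant O_{\epsilon,\F}(1)$ and a decomposition $1_A=\phi+f_{sml}+f_{unf}$ into functions bounded by 1 such that:
\begin{enumerate}
\item $\phi(x)=F(\vartheta x/p)$, where $\vartheta\in\ZZ^d$, $d\leqslant M$, and $F:\TT^d\to[0,1]$ is $M$-Lipschitz in the sup metric;
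\item $\|f_{sml}\|_2\leqslant\epsilon$ and $\|f_{unf}\|_{U^2}\leqslant1/\F(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{finite field theorem}(ii)]
Take $N$ from Lemma \ref{Varnavides} with $(l,m)=(1,2)$, and put $\epsilon=\alpha^2/(512N^2)$. We apply Lemma \ref{regularity} with a function $\F$ that grows quickly enough in terms of $\alpha$.

We claim that $E=A\cap\{\phi>\alpha/8\}$ has density at least $\alpha/2$. Let $\chi:[0,1]\to[0,1]$ equal 1 on $[0,\alpha/8]$, vanish on $[\alpha/4,1]$, and be linear in between. The function $\chi\circ F$ is uniformly within $\epsilon/2$ of a trigonometric polynomial whose coefficients have $\ell^1$ norm $O_{M,\alpha}(1)$. Thus $|\EE f_{unf}\,\chi(\phi)|\leqslant\epsilon$, and
\begin{align*}
\EE1_A\,\chi(\phi)\leqslant\EE\phi\,\chi(\phi)+2\epsilon\leqslant\alpha/4+2\epsilon\leqslant\alpha/2.
\end{align*}
This proves the claim.

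Next, let $\eta=\epsilon/(MN^2)$, and define
\begin{align*}
K(z)=\prod_{i=1}^d\eta^{-1}\max(0,1-\|z_i\|/\eta),\qquad\nu(y)=K(\vartheta y^2/p).
\end{align*}
The Fourier coefficients of $K$ are nonnegative and sum to $\eta^{-d}$, and $\hat K(0)=1$. The bound for Gauss sums gives $\EE\nu\geqslant1-\eta^{-d}p^{-1/2}\geqslant1/2$ for large $p$.

Fix $0<|j|<N$. In $\EE_y\nu(y)I_A(jy)$, we decompose the factor $1_A(x+j^2y^2)$. After the substitution $y\mapsto y/j$, the weight $\nu$ becomes a combination of phases
\begin{align*}
e_p(\xi y^2)=e_p(\xi(x+y^2))\,e_p(-\xi x),
\end{align*}
with coefficients of $\ell^1$ norm at most $\eta^{-M}$. Multiplication by a character preserves the $U^2$ norm. By Theorem \ref{true complexity} and the choice of $\F$, the contribution of $f_{unf}$ is at most $\epsilon\leqslant2\epsilon\,\EE\nu$. The contribution of $f_{sml}$ is at most $\epsilon\,\EE\nu$. On the support of $\nu$, we have $|\phi(x+j^2y^2)-\phi(x)|\leqslant\epsilon$. Therefore
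\begin{align*}
\EE_y\nu(y)I_A(jy)\geqslant\EE_y\nu(y)\Big(\frac\alpha8\,\EE_x1_E(x)1_E(x+jy)1_E(x+2jy)-4\epsilon\Big).
\end{align*}
We sum over $j$ and apply Lemma \ref{Varnavides} to the shift on $\FF_p$. This gives
\begin{align*}
\sum_{0<|j|<N}\EE_y\nu(y)I_A(jy)\geqslant\Big(\frac{\alpha^2}{32N}-8N\epsilon\Big)\EE\nu=\frac{\alpha^2}{64N}\,\EE\nu.
\end{align*}
The value $y=0$ contributes $o(1)$ as $p\to\infty$. Hence $I_A(jy)\geqslant\alpha^2/(256N^2)$ for some $jy\neq0$.
\end{proof}

\section{A lower bound for $x,\; x+lQ(y),\; x+mQ(y),\; x+kQ(y)^2+rQ(y)$}\label{section lower ergodic}

It remains to prove Theorem \ref{parabolic theorem}(ii). For a bounded function $f$, let $I_f(n)=\int\prod_iT^{P_i(n)}f\,d\mu$. We regard eigenvalues as elements of $\TT$. A unimodular function $\chi$ on an ergodic system is a \emph{quadratic eigenfunction} if $T\chi=\lambda\chi$ and $T\lambda=e(\beta)\lambda$ for some function $\lambda$ and some $\beta\in\TT$. In that case
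\begin{align}\label{quadratic eigenfunction}
T^h\chi=e\Big(\beta\binom h2\Big)\lambda^h\chi.
\end{align}
The linear span of these functions is an algebra closed under conjugation. It generates a factor $\A_2$ containing the Kronecker factor $\K$, and it is dense in $L^4(\A_2)$. We need two known results.

\begin{theorem}[Host--Kra \cite{HK05}, Leibman \cite{Lei05, Lei10}]\label{nilfactor}
Let $\vec{P}$ be a progression, $f$ a bounded function on an ergodic system, and $\epsilon>0$. There is a factor $Y$, isomorphic to an ergodic nilsystem, such that $|I_f(n)-I_{\EE(f|Y)}(n)|\leqslant\epsilon$ outside a set of $n$ of upper Banach density zero.
\end{theorem}

\begin{theorem}[A special case of Theorem B of \cite{Fra08}]\label{affine factor}
Let $\vec{P}$ be as in (\ref{parabolic}). For bounded functions $f_1,f_2,f_3$ on a totally ergodic system,
\begin{align*}
\lim_{M'-M\to\infty}\Big\|\EE_{M\leqslant n<M'}\Big(\prod_{i=1}^3T^{P_i(n)}f_i-\prod_{i=1}^3T^{P_i(n)}\EE(f_i|\A_2)\Big)\Big\|_2=0.
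\end{align*}
\end{theorem}

We also use a classical consequence of Weyl's theorem: finitely many real polynomials vanishing at $0$ are simultaneously within any given distance of $\ZZ$ on a syndetic set of integers.

\begin{proof}[Proof of Theorem \ref{parabolic theorem}(ii)]
Take $N$ from Lemma \ref{Varnavides}, and put
\begin{align*}
\kappa=\Big(\frac\alpha4\Big)^4\frac{\alpha}{8N^2},\qquad\epsilon=\frac\kappa8.
\end{align*}
We show that $I_A(n)\geqslant\kappa/2$ on a syndetic set.

\emph{Reductions.} Apply Theorem \ref{nilfactor} to $1_A$. The nilsystem $Y$ has finitely many connected components $Y_0,TY_0,\dots,T^{q-1}Y_0$, and $T^q$ is totally ergodic on $Y_0$. We restrict $n$ to multiples of $q$, pass to $(Y_0,T^q)$, and let $f_a$ be the restriction of $T^a\EE(1_A|Y)$ to $Y_0$. This replaces $Q(n)$ by $Q(qn)/q$ and $k$ by $kq$, and it leaves $l,m$ unchanged.

A syndetic set stays syndetic when a set of upper Banach density zero is removed. It is therefore enough to prove the following. Let $f_0,\dots,f_{q-1}$ be $[0,1]$-valued functions on a totally ergodic system $(X,\mu,T)$ with $\EE_a\int f_a\geqslant\alpha$, and let
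\begin{align*}
\Phi(h)=\EE_a\int f_a\cdot T^{lh}f_a\cdot T^{mh}f_a\cdot T^{kh^2+rh}f_a\,d\mu.
\end{align*}
Then $\Phi(Q(n))\geqslant\kappa-3\epsilon$ on a syndetic set.

The eigenvalue group $\Sigma\subseteq\TT$ is countable and torsion-free. We may assume that it is a $\QQ$-vector space. Indeed, $\TT$ is divisible, so the inclusion of $\Sigma$ extends to an embedding of $\Sigma\otimes\QQ$, with image $\Sigma'$, say. We replace $X$ by an ergodic joining with the group rotation whose eigenvalue group is $\Sigma'$. For any eigenfunction $\psi$ of the joining, there is a character $\gamma$ of the rotation with $\EE(\psi\overline\gamma|X)\neq0$. This conditional expectation is an eigenfunction of $X$, so the eigenvalue of $\psi$ lies in $\Sigma'$. The joining thus has eigenvalue group $\Sigma'$, and it is totally ergodic.

\emph{Passing to $\A_2$.} Let $\tilde f_a=\EE(f_a|\A_2)$ and $\phi_a=\EE(f_a|\K)$. Define $\tilde\Phi$ like $\Phi$, with $\tilde f_a$ in place of $f_a$. Let $\mathcal{W}$ be the uniformly closed span of the sequences $e(\beta h+\beta'h^2)$ with $\beta,\beta'\in\Sigma$. Since $\Sigma$ is divisible, each of these sequences can be written as
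\begin{align*}
\overline{\psi_1\psi_3}\cdot T^{lh}\psi_1\cdot T^{kh^2+rh}\psi_3
\end{align*}
for unimodular eigenfunctions $\psi_1,\psi_3$. We absorb these into the functions and apply Theorem \ref{affine factor}. This gives
\begin{align}\label{weighted}
\lim_{M'-M\to\infty}\EE_{M\leqslant n<M'}\,w(Q(n))\big(\Phi(Q(n))-\tilde\Phi(Q(n))\big)=0\qquad\text{for all }w\in\mathcal{W}.
\end{align}

\emph{The structure of $\tilde\Phi$.} Let $\chi_0,\dots,\chi_3$ be quadratic eigenfunctions, with associated $\lambda_i$ and $\beta_i$. Write $(h_0,h_1,h_2,h_3)=(0,lh,mh,kh^2+rh)$, $\lambda=\lambda_1^l\lambda_2^m\lambda_3^r$ and $\lambda'=\lambda_3^k$. By (\ref{quadratic eigenfunction}),
\begin{align}\label{term}
\int\prod_{i=0}^3T^{h_i}\chi_i\,d\mu=e\Big(\sum_i\beta_i\binom{h_i}2\Big)\int\chi_0\chi_1\chi_2\chi_3\,\lambda^h(\lambda')^{h^2}d\mu.
\end{align}

Suppose first that $\lambda$ or $\lambda'$ has a nonzero eigenvalue, which is then irrational. By Lagrange interpolation, at most two values of $h$ give the same eigenvalue of $\lambda^h(\lambda')^{h^2}$. Bessel's inequality shows that (\ref{term}) tends to $0$ as $|h|\to\infty$.

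Otherwise $\beta_3=0$, and $\lambda,\lambda'$ are constants. They belong to $e(\Sigma)$, because $\chi_1^l\chi_2^m\chi_3^r$ and $\chi_3^k$ are eigenfunctions with these multipliers. In this case (\ref{term}) is a constant multiple of $e(\beta h+\beta'h^2)$ for some $\beta,\beta'\in\Sigma$.

If $\beta_3=0$, then $\chi_3$ is $\K$-measurable. If $\beta_3\neq0$, then $T^h\chi_3\to0$ weakly by (\ref{quadratic eigenfunction}), so $\EE(\chi_3|\K)=0$. In both cases, replacing $\chi_3$ by $\EE(\chi_3|\K)$ changes (\ref{term}) by $o(1)$.

We now approximate each $\tilde f_a$ in $L^4$ by a finite combination of quadratic eigenfunctions. By H\"older's inequality, the resulting errors are uniform in $h$. We deduce that, for large $|h|$, the sequence $\tilde\Phi$ is within $\epsilon/4$ of a finite combination of the sequences $e(\beta h+\beta'h^2)$, and also that
\begin{align*}
\tilde\Phi(h)=\EE_a\int\tilde f_a\cdot T^{lh}\tilde f_a\cdot T^{mh}\tilde f_a\cdot T^{kh^2+rh}\phi_a\,d\mu+o(1).
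\end{align*}
Each $\phi_a$ is an $L^2$ limit of finite combinations of eigenfunctions. Consequently, there are a finite set $\Sigma_0\subseteq\Sigma$ and numbers $\eta,L>0$ with the following properties. Let
\begin{align*}
H(\eta)=\{h\in\ZZ:\|\beta h\|<\eta\text{ and }\|\beta h^2\|<\eta\text{ for all }\beta\in\Sigma_0\},
\end{align*}
and let $H^*=\{h\in H(\eta):|h|\geqslant L\}$. Then $\tilde\Phi$ varies by at most $\epsilon$ on $H^*$, and
\begin{align}\label{three term bound}
\tilde\Phi(h)\geqslant\EE_a\int\phi_a\tilde f_a\cdot T^{lh}\tilde f_a\cdot T^{mh}\tilde f_a\,d\mu-\epsilon\qquad\text{for }h\in H^*.
\end{align}

\emph{The lower bound.} In the system $X\times\{0,\dots,q-1\}$, where $T$ acts on the first coordinate, consider
\begin{align*}
E=\{(\omega,a):\tilde f_a(\omega)\geqslant\alpha/4\text{ and }\phi_a(\omega)\geqslant\alpha/4\}.
\end{align*}
The integral of $f_a$ over each of the sets $\{\tilde f_a<\alpha/4\}$ and $\{\phi_a<\alpha/4\}$ is at most $\alpha/4$. So $E$ has measure at least $\alpha/2$.

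Choose $h\in H(\eta/N^2)$ with $h\geqslant L$. Then $jh\in H^*$ for $0<|j|<N$. By Lemma \ref{Varnavides} and (\ref{three term bound}), one of these $j$ satisfies $\tilde\Phi(jh)\geqslant\kappa-\epsilon$. It follows that $\tilde\Phi\geqslant\kappa-2\epsilon$ on all of $H^*$.

Finally, let $w(h)\in[0,1]$ be a continuous function of $(\beta h,\beta h^2)_{\beta\in\Sigma_0}$ that equals 1 on $H(\eta/2)$ and vanishes outside $H(\eta)$. Then $w\in\mathcal{W}$, and $w(Q(n))=1$ on a syndetic set. For all large $n$ with $w(Q(n))>0$, we have $\tilde\Phi(Q(n))\geqslant\kappa-2\epsilon$. By (\ref{weighted}), every sufficiently long interval contains an $n$ with $\Phi(Q(n))\geqslant\kappa-3\epsilon$. This completes the proof.
\end{proof}

\begin{thebibliography}{JLLOS25}

\bibitem[BCR98]{BCR98}
J.~Bochnak, M.~Coste, and M.-F. Roy.
\newblock {\em Real algebraic geometry}.
\newblock Springer, 1998.

\bibitem[Beh46]{Beh46}
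F.~A. Behrend.
\newblock On sets of integers which contain no three terms in arithmetical progression.
\newblock {\em Proc. Natl. Acad. Sci. USA}, \textbf{32}:331--332, 1946.

\bibitem[Bek24]{Bek24}
A.~Beker.
\newblock Improved bounds for skew corner-free sets.
\newblock Preprint, 2024.

\bibitem[BHK05]{BHK05}
V.~Bergelson, B.~Host, and B.~Kra.
\newblock Multiple recurrence and nilsequences. With an appendix by I.~Ruzsa.
\newblock {\em Invent. Math.}, \textbf{160}:261--303, 2005.

\bibitem[BL96]{BL96}
V.~Bergelson and A.~Leibman.
\newblock Polynomial extensions of van der Waerden's and Szemer\'edi's theorems.
\newblock {\em J. Amer. Math. Soc.}, \textbf{9}:725--753, 1996.

\bibitem[CDH26]{CDH26}
D.~Conlon, D.~Dong, and G.-D. Hong.
\newblock Simultaneous popular polynomial differences over finite fields.
\newblock arXiv:2607.10051, 2026.

\bibitem[CS14]{CS14}
P.~Candela and O.~Sisask.
\newblock Convergence results for systems of linear forms on cyclic groups and periodic nilsequences.
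\newblock {\em SIAM J. Discrete Math.}, \textbf{28}:786--810, 2014.

\bibitem[DLMS21]{DLMS21}
S.~Donoso, A.~N. Le, J.~Moreira, and W.~Sun.
\newblock Optimal lower bounds for multiple recurrence.
\newblock {\em Ergodic Theory Dynam. Systems}, \textbf{41}:379--407, 2021.

\bibitem[FK06]{FK06}
N.~Frantzikinakis and B.~Kra.
\newblock Ergodic averages for independent polynomials and applications.
\newblock {\em J. Lond. Math. Soc.}, \textbf{74}:131--142, 2006.

\bibitem[Fra08]{Fra08}
N.~Frantzikinakis.
\newblock Multiple ergodic averages for three polynomials and applications.
\newblock {\em Trans. Amer. Math. Soc.}, \textbf{360}:5435--5475, 2008.

\bibitem[FSSSZ20]{FSSSZ20}
J.~Fox, A.~Sah, M.~Sawhney, D.~Stoner, and Y.~Zhao.
\newblock Triforce and corners.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, \textbf{169}:209--223, 2020.

\bibitem[Gow20]{Gow20}
W.~T. Gowers.
\newblock A uniform set with fewer than expected arithmetic progressions of length 4.
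\newblock {\em Acta Math. Hungar.}, \textbf{161}:756--767, 2020.

\bibitem[Gre05]{Gre05}
B.~Green.
\newblock A Szemer\'edi-type regularity lemma in abelian groups, with applications.
\newblock {\em Geom. Funct. Anal.}, \textbf{15}:340--376, 2005.

\bibitem[GT10]{GT10}
B.~Green and T.~Tao.
\newblock An arithmetic regularity lemma, an associated counting lemma, and applications.
\newblock {\em Bolyai Soc. Math. Stud.}, \textbf{21}:261--334, 2010.

\bibitem[HK05]{HK05}
B.~Host and B.~Kra.
\newblock Nonconventional ergodic averages and nilmanifolds.
\newblock {\em Ann. of Math.}, \textbf{161}:397--488, 2005.

\bibitem[JLLOS25]{JLLOS25}
M.~Jaber, Y.~P. Liu, S.~Lovett, A.~Ostuni, and M.~Sawhney.
\newblock Quasipolynomial bounds for the corners theorem.
\newblock In {\em Proceedings of FOCS}, 2025.

\bibitem[KM23]{KM23}
Z.~Kelley and R.~Meka.
\newblock Strong bounds for 3-progressions.
\newblock In {\em Proceedings of FOCS}, 2023.

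\bibitem[Kuc21]{Kuc21}
B.~Kuca.
\newblock True complexity of polynomial progressions in finite fields.
\newblock {\em Proc. Edinb. Math. Soc.}, \textbf{64}:448--500, 2021.

\bibitem[Kuc23]{Kuc23}
B.~Kuca.
\newblock On several notions of complexity of polynomial progressions.
\newblock {\em Ergodic Theory Dynam. Systems}, \textbf{43}:1269--1323, 2023.

\bibitem[Lei05]{Lei05}
A.~Leibman.
\newblock Convergence of multiple ergodic averages along polynomials of several variables.
\newblock {\em Israel J. Math.}, \textbf{146}:303--315, 2005.

\bibitem[Lei10]{Lei10}
A.~Leibman.
\newblock Multiple polynomial correlation sequences and nilsequences.
\newblock {\em Ergodic Theory Dynam. Systems}, \textbf{30}:841--854, 2010.

\bibitem[SSZ21]{SSZ21}
A.~Sah, M.~Sawhney, and Y.~Zhao.
\newblock Patterns without a popular difference.
\newblock {\em Discrete Anal.}, Paper No.~8, 2021.

\bibitem[SZ26]{SZ26}
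X.~Shao and W.~Zhang.
\newblock Simultaneous popular differences for polynomial and linear progressions in finite fields.
\newblock arXiv:2610.28226, 2026.

\bibitem[Var59]{Var59}
P.~Varnavides.
\newblock On certain sets of positive density.
\newblock {\em J. Lond. Math. Soc.}, \textbf{34}:358--360, 1959.

\end{thebibliography}

\end{document}
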